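# Inverting the Back-Projection on Banach Spaces: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Back-projection is the adjoint of the Radon transform. It turns a measure on hyperplanes into a superposition of ridges, and its invertibility underlies the variational theory of shallow neural networks. Unser (2022) constructed a family of Banach spaces on which it is an isometric bijection, and identified its null space as a Banach complement. His proof, like the later one of Parhi and Unser, starts from the theorem that the Radon transform is a homeomorphism of the Schwartz space onto its range. We show that this theorem is not needed. The whole result follows from Fourier inversion in polar coordinates, one extension by continuity, and transposition. As an application, we give a direct proof of the optimality theorem for ReLU networks.

## 1. Introduction

The back-projection of a function $g$ on $\mathcal Z=\mathbb R\times\mathbb S^{d-1}$ is the superposition of ridges

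$$
\mathrm R^*g(x)=\int_{\mathbb S^{d-1}}g(\xi^{\mathsf T}x,\xi)\,\mathrm d\xi,\qquad x\in\mathbb R^d. \tag{1}
$$

This operator appears in learning theory because the Laplacian of a shallow ReLU network is the back-projection of the measure that lists its neurons. To express the cost of a network in terms of the function it computes, one must therefore invert $\mathrm R^*$ (Ongie et al., 2020; Parhi and Nowak, 2021).

The obstacle is that $\mathrm R^*$ has a large null space (Ludwig, 1966). Injectivity was first obtained on particular spaces, such as the even test functions (Solmon, 1987) and the even Lizorkin distributions (Kostadinova et al., 2014). The main theorem of Unser (2022, Theorem 7) is general: it attaches to every parent Banach space $\mathcal X$ a space $\mathcal X'_{\rm Rad}$ on which $\mathrm R^*$ is invertible. Parhi and Unser (2024) extended it to the $k$-plane transform.

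Both works first invert the Radon transform on all tempered distributions, and then restrict the inverse to a Banach space. The first step requires the continuity of $\mathrm R^{-1}$ in the Schwartz topology, which is taken from the literature on the range of the transform (Helgason, 2011; Hertle, 1983). Our observation is that this step can be skipped. The theorem only requires $\mathrm R^{-1}$ to be continuous for a pair of norms that make it an isometry by construction.

The paper offers the following.

- A self-contained proof of all seven assertions of Unser's theorem, for every parent space and every complement.
- A short identification of $\mathcal X_{\rm Rad}$ when $\mathcal X$ is $C_0$ or $L_p$ with $1<p<\infty$.
- A proof of the optimality of ReLU networks that uses no abstract representer theorem.

Section 2 proves the one lemma that we need on the Radon transform. Section 3 contains the main proof and compares it with earlier ones. Section 4 treats ReLU networks. The appendix gives a direct proof of the homeomorphism theorem, which is used nowhere else. Statement numbers for Unser (2022) refer to the arXiv version.

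## 2. Mathematical Preliminaries

### 2.1 Notations

We write $z=(t,\xi)$ for a point of $\mathcal Z$. A function or measure on $\mathcal Z$ is *even* if it is invariant under $z\mapsto -z$, and *odd* if it changes sign.

The Schwartz space $\mathcal S(\mathcal Z)$ is defined by the seminorms $\sup(1+|t|)^n|\mathrm D\phi|$. Here, $\mathrm D$ is any finite product of $\partial_t$ and the components $\mathrm T_1,\dots,\mathrm T_d$ of the spherical gradient in $\xi$.

The Fourier transform on $\mathbb R^d$ is $\widehat\varphi(\eta)=\int\varphi(x)\mathrm e^{-\mathrm j\eta^{\mathsf T}x}\mathrm dx$. For a function on $\mathcal Z$, $\widehat\phi(\omega,\xi)$ is the Fourier transform in $t$ alone. Both transforms are automorphisms of the corresponding complex Schwartz spaces.

### 2.2 Radon Transform of Test Functions

For $\varphi\in\mathcal S(\mathbb R^d)$, the Radon transform $\mathrm R\varphi(t,\xi)$ is the integral of $\varphi$ over the hyperplane $\xi^{\mathsf T}x=t$. It is an even function. We set $\mathcal S_{\rm Rad}=\mathrm R(\mathcal S(\mathbb R^d))$.

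The filter $\mathrm K_{\rm rad}$ acts along $t$ and has the frequency response $|\omega|^{d-1}/(2(2\pi)^{d-1})$. By (1), the filtered back-projection of $\phi\in\mathcal S(\mathcal Z)$ is

$$
\mathrm R^*\mathrm K_{\rm rad}\phi(x)=\frac1{2(2\pi)^d}\int_{\mathbb S^{d-1}}\int_{\mathbb R}\widehat\phi(\omega,\xi)\,\mathrm e^{\mathrm j\omega\xi^{\mathsf T}x}\,|\omega|^{d-1}\,\mathrm d\omega\,\mathrm d\xi. \tag{2}
$$

The following lemma and its proof are classical.

**Lemma 1.** *The operator $\mathrm R:\mathcal S(\mathbb R^d)\to\mathcal S(\mathcal Z)$ is continuous, and $\mathrm R^*\mathrm K_{\rm rad}\mathrm R\varphi=\varphi$ for every $\varphi\in\mathcal S(\mathbb R^d)$.*

**Proof.** Fubini's theorem gives the slice identity

$$
\widehat{\mathrm R\varphi}(\omega,\xi)=\widehat\varphi(\omega\xi). \tag{3}
$$

Every derivative of the right-hand side is a finite sum of terms $q(\omega,\xi)\,(\partial^k\widehat\varphi)(\omega\xi)$, where $q$ is a polynomial. Since $\|\omega\xi\|=|\omega|$, each seminorm of $\widehat{\mathrm R\varphi}$ is bounded by finitely many seminorms of $\widehat\varphi$. This proves continuity.

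Now insert (3) into (2). The map $(\omega,\xi)\mapsto\omega\xi$ covers $\mathbb R^d\setminus\{0\}$ twice, so the result is the Fourier inversion integral for $\varphi(x)$ in polar coordinates. ∎

### 2.3 Extension by Duality

By Lemma 1, $\mathrm R$ and $\mathrm R^*\mathrm K_{\rm rad}$ are mutually inverse linear bijections between $\mathcal S(\mathbb R^d)$ and $\mathcal S_{\rm Rad}$. Let $f$ be a linear functional on $\mathcal S(\mathbb R^d)$, and let $g$ be a linear functional whose domain contains $\mathcal S_{\rm Rad}$. As in Unser (2022, Definition 4), we define $\mathrm R^*g$ and $\mathrm K_{\rm rad}\mathrm Rf$ by

$$
\langle\mathrm R^*g,\varphi\rangle=\langle g,\mathrm R\varphi\rangle,\qquad
\langle\mathrm K_{\rm rad}\mathrm Rf,\phi\rangle=\langle f,\mathrm R^*\mathrm K_{\rm rad}\phi\rangle \tag{4}
$$

for $\varphi\in\mathcal S(\mathbb R^d)$ and $\phi\in\mathcal S_{\rm Rad}$. These formulas are purely algebraic. The continuity of the functionals that we meet will come from norm bounds.

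## 3. Radon-Compatible Banach Spaces

### 3.1 Invertibility of the Back-Projection

Let $\mathcal X$ be a Banach space with continuous dense embeddings $\mathcal S(\mathcal Z)\hookrightarrow\mathcal X\hookrightarrow\mathcal S'(\mathcal Z)$. Let $\mathcal X_{\rm Rad}$ be the closure of $\mathcal S_{\rm Rad}$ in $\mathcal X$. By Lemma 1,

$$
\|\varphi\|_{\mathcal Y}=\|\mathrm R\varphi\|_{\mathcal X} \tag{5}
$$

is a continuous norm on $\mathcal S(\mathbb R^d)$. We denote the corresponding completion by $\mathcal Y$.

A bounded functional is determined by its values on a dense subspace, and both norms are continuous in the Schwartz topologies. Restriction therefore gives the embeddings $\mathcal X'_{\rm Rad}\hookrightarrow\mathcal S'_{\rm Rad}$ and $\mathcal Y'\hookrightarrow\mathcal S'(\mathbb R^d)$, where $\mathcal X'_{\rm Rad}=(\mathcal X_{\rm Rad})'$.

Direct sums are topological, meaning that their projectors are bounded. As usual, a functional on one summand is extended by zero on the other.

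**Theorem 2 (Unser, 2022, Theorem 7).** *For every parent space $\mathcal X$, the following statements are true.*

1. *The operator $\mathrm R^*:\mathcal X'_{\rm Rad}\to\mathcal S'(\mathbb R^d)$ is injective, with left inverse $\mathrm K_{\rm rad}\mathrm R$.*
2. *The operators $\mathrm R$ and $\mathrm R^*\mathrm K_{\rm rad}$ extend to mutually inverse isometries between $\mathcal Y$ and $\mathcal X_{\rm Rad}$.*
3. *The operator $\mathrm R^*$ maps $\mathcal X'_{\rm Rad}$ isometrically onto $\mathcal Y'$, and $\langle\mathrm R^*g,\mathrm R^*\mathrm K_{\rm rad}\phi\rangle=\langle g,\phi\rangle$ on $\mathcal X'_{\rm Rad}\times\mathcal X_{\rm Rad}$. Thus, the dual pairs $(\mathcal Y,\mathcal Y')$ and $(\mathcal X_{\rm Rad},\mathcal X'_{\rm Rad})$ are isomorphic.*

*Suppose in addition that $\mathcal X=\mathcal X_{\rm Rad}\oplus\mathcal X^{\rm c}_{\rm Rad}$.*

4. *The dual space splits as $\mathcal X'=\mathcal X'_{\rm Rad}\oplus(\mathcal X^{\rm c}_{\rm Rad})'$.*
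5. *The operator $\mathrm R^*:\mathcal X'\to\mathcal Y'$ is bounded and has the null space $(\mathcal X^{\rm c}_{\rm Rad})'$.*
6. *Exactly one bounded operator $\mathcal X\to\mathcal Y$ has the adjoint $\mathrm K_{\rm rad}\mathrm R:\mathcal Y'\to\mathcal X'_{\rm Rad}\subseteq\mathcal X'$. It extends $\mathrm R^*\mathrm K_{\rm rad}$, is denoted by the same symbol, and has the null space $\mathcal X^{\rm c}_{\rm Rad}$.*
7. *The operators $\mathrm R\mathrm R^*\mathrm K_{\rm rad}$ on $\mathcal X$ and $\mathrm K_{\rm rad}\mathrm R\mathrm R^*$ on $\mathcal X'$ are bounded projectors onto $\mathcal X_{\rm Rad}$ and $\mathcal X'_{\rm Rad}$, and the second is the adjoint of the first.*

**Proof.**

*First part.* By Lemma 1 and (5), $\mathrm R$ and $\mathrm R^*\mathrm K_{\rm rad}$ are mutually inverse isometries between dense subspaces of $\mathcal Y$ and $\mathcal X_{\rm Rad}$. They extend by continuity to mutually inverse isometries $\mathrm U:\mathcal Y\to\mathcal X_{\rm Rad}$ and $\mathrm U^{-1}$. This is Item 2.

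The adjoints $\mathrm U^*$ and $(\mathrm U^{-1})^*$ are then mutually inverse isometries between $\mathcal X'_{\rm Rad}$ and $\mathcal Y'$. By (4), they are $\mathrm R^*$ and $\mathrm K_{\rm rad}\mathrm R$. Since $\mathcal Y'\hookrightarrow\mathcal S'(\mathbb R^d)$ and $\langle\mathrm U^*g,\mathrm U^{-1}\phi\rangle=\langle g,\phi\rangle$, Items 1 and 3 follow.

*Second part.* Let $\mathrm P:\mathcal X\to\mathcal X$ be the projector onto $\mathcal X_{\rm Rad}$ along $\mathcal X^{\rm c}_{\rm Rad}$. The range of the projector $\mathrm P^*$ consists of the functionals that vanish on $\mathcal X^{\rm c}_{\rm Rad}$. Its null space consists of those that vanish on $\mathcal X_{\rm Rad}$. These two spaces are $\mathcal X'_{\rm Rad}$ and $(\mathcal X^{\rm c}_{\rm Rad})'$, which proves Item 4.

Let $\mathrm A$ be $\mathrm U$ viewed as a map $\mathcal Y\to\mathcal X$, and let $\mathrm B=\mathrm U^{-1}\mathrm P$. Then,

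$$
\mathrm A\mathrm B=\mathrm P,\qquad \mathrm B^*\mathrm A^*=\mathrm P^*. \tag{6}
$$

By (4), $\mathrm A^*=\mathrm R^*$ on $\mathcal X'$. For $f\in\mathcal Y'$, the functional $\mathrm B^*f$ equals $(\mathrm U^{-1})^*f$ on $\mathcal X_{\rm Rad}$ and vanishes on $\mathcal X^{\rm c}_{\rm Rad}$, so that $\mathrm B^*=\mathrm K_{\rm rad}\mathrm R$.

An operator is determined by its adjoint. Since $\mathrm B$ extends $\mathrm U^{-1}$ and $\ker\mathrm B=\ker\mathrm P$, Item 6 follows. Item 7 is now (6). Finally, $\mathrm B^*$ is injective by the first part, so (6) gives $\ker\mathrm A^*=\ker\mathrm P^*$, which is Item 5. ∎

### 3.2 Measures and Lebesgue Spaces

The proof of the main theorem is complete. To apply it, one also wants to recognize $\mathcal X_{\rm Rad}$. The next result is known (Neumayer and Unser, 2022; Parhi and Unser, 2024). We prove it by removing the low frequencies, a device from the theory of Lizorkin spaces (Samko, 1982; Neumayer and Unser, 2022).

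**Proposition 3.** *Let $\mathcal X$ be $C_0(\mathcal Z)$ or $L_p(\mathcal Z)$ with $1<p<\infty$. Then, $\mathcal X_{\rm Rad}$ is the even part of $\mathcal X$. With the odd part as complement, $\mathcal X'_{\rm Rad}$ is isometrically the even part of $\mathcal X'$.*

**Proof.** Radon transforms are even, and the even test functions are dense in the even part of $\mathcal X$. It thus suffices to approximate an even $\phi\in\mathcal S(\mathcal Z)$ by members of $\mathcal S_{\rm Rad}$.

Choose a real even $\kappa\in\mathcal S(\mathbb R)$ with $\widehat\kappa=1$ near $0$. Set $\kappa_\epsilon(t)=\epsilon\kappa(\epsilon t)$ and $\phi_\epsilon=\phi-\kappa_\epsilon*\phi$, where the convolution is along $t$. The function $\widehat\phi_\epsilon$ is even and vanishes near $\omega=0$. Hence, $\widehat\varphi_\epsilon(\eta)=\widehat\phi_\epsilon(\|\eta\|,\eta/\|\eta\|)$ defines a Schwartz function on $\mathbb R^d$, and $\mathrm R\varphi_\epsilon=\phi_\epsilon$ by (3). Young's inequality, with $p=\infty$ in the case of $C_0$, gives

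$$
\|(\phi-\phi_\epsilon)(\cdot,\xi)\|_{L_p}\le\epsilon^{1-1/p}\,\|\kappa\|_{L_p}\,\|\phi(\cdot,\xi)\|_{L_1}.
$$

The right-hand side tends to zero uniformly in $\xi$ as $\epsilon\to0$. The statement on duals follows because the projector onto the even part has norm one. ∎

### 3.3 Connection with Prior Works

The spaces $\mathcal X_{\rm Rad}$ and $\mathcal Y$, the norm (5), and the extension of $\mathrm R$ by continuity are due to Unser (2022). His proof invokes the homeomorphism theorem and the inversion theorem for tempered distributions (his Theorems 3 and 5). It then introduces two auxiliary range spaces and identifies them with $\mathcal Y$ and $\mathcal Y'$ by way of the bidual $\mathcal X''_{\rm Rad}$.

Parhi and Unser (2024, Theorem 8.1) also proceed by extension and duality. They obtain the homeomorphism from the closedness of the range, which they quote, and the open-mapping theorem for Fréchet spaces. The abstract construction of Neumayer and Unser (2022) likewise assumes a homeomorphism between spaces of test functions.

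What we add is the reversal of the order: we complete first and transpose afterwards. The homeomorphism, the description of the range, and the inversion on $\mathcal S'$ then drop out. Lemma 1 is the only analysis that remains.

Item 6 spells out a definition that is implicit in the original statement. There is no other possible choice, since Item 2 and the asserted null space determine $\mathrm R^*\mathrm K_{\rm rad}$ on both summands. In particular, the extension depends on the complement and need not agree with the integral (2) outside $\mathcal S_{\rm Rad}$. For example, fix $z_0\in\mathcal Z$ and a nonzero $\varphi_0\in\mathcal S(\mathbb R^d)$. The functions $u+u(z_0)\mathrm R\varphi_0$ with $u$ odd form a complement in $C_0(\mathcal Z)$. When $u$ is a test function, (2) maps such a function to $u(z_0)\varphi_0$, which need not vanish.

## 4. Application to ReLU Networks

### 4.1 Native Space

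Following Ongie et al. (2020) and Unser (2022), we regularize with the total variation of $\Delta_{\rm R}f=\mathrm K_{\rm rad}\mathrm R\Delta f$. We take $\mathcal X=C_0(\mathcal Z)$. By Proposition 3, $\mathcal X'_{\rm Rad}$ is the space $\mathcal M_{\rm even}$ of finite even measures.

Let $x_1,\dots,x_M\in\mathbb R^d$ be data points that do not all lie in one hyperplane. Number them so that $x_1,\dots,x_{d+1}$ are affinely independent, with barycentric coordinates $\ell_1,\dots,\ell_{d+1}$. We subtract from the ridge $\rho_z(x)=\frac12|\xi^{\mathsf T}x-t|$ its affine interpolant:

$$
h(x,z)=\rho_z(x)-\sum_{i=1}^{d+1}\ell_i(x)\rho_z(x_i).
$$

This kernel is continuous, is even in $z$, and vanishes at $x=x_1,\dots,x_{d+1}$. It does not change if $\rho_z$ is replaced by $\rho_z-\rho_z(0)$, so that $|h(x,z)|\le C(1+\|x\|)$. For large $|t|$, the ridge $\rho_z$ is affine on a ball that contains $x,x_1,\dots,x_{d+1}$. Hence, $h(x,\cdot)$ has compact support.

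For $w\in\mathcal M_{\rm even}$, put $f_w(x)=\langle w,h(x,\cdot)\rangle$. By (3), $\mathrm R\Delta\varphi=\partial_t^2\mathrm R\varphi$, and so

$$
\langle h(\cdot,z),\Delta\varphi\rangle=\langle\rho_z,\Delta\varphi\rangle=\int_{\mathbb R}\tfrac12|s-t|\,\partial_s^2\mathrm R\varphi(s,\xi)\,\mathrm ds=\mathrm R\varphi(z).
$$

Fubini's theorem now gives $\Delta f_w=\mathrm R^*w$. By Item 1 of Theorem 2, $\Delta_{\rm R}(f_w+p)=w$ for every $p$ in the space $\mathcal P_1$ of affine functions. The native space

$$
\mathcal M_{\Delta_{\rm R}}=\{f_w+p:\ (w,p)\in\mathcal M_{\rm even}\times\mathcal P_1\}
$$

is therefore in bijection with $\mathcal M_{\rm even}\times\mathcal P_1$, from which it receives its weak* topology.

These are the space and the topology of Unser (2022). His kernel is $(\mathrm{Id}-\Pi)\rho_z$, where $\Pi$ is a projector onto $\mathcal P_1$ whose coefficient functionals are Schwartz functions $m^*$. This choice replaces $f_w$ by $f_w-\Pi f_w$. By dominated convergence, $\int h(x,\cdot)m^*(x)\,\mathrm dx$ belongs to $C_0(\mathcal Z)$, so the change of coordinates $(w,p)\mapsto(w,p-\Pi f_w)$ is a weak* homeomorphism.

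### 4.2 Characterization of the Solution Set

**Theorem 4 (cf. Unser, 2022, Theorem 12).** *Let the data points be as above, let $\lambda>0$, and let each $E(y_m,\cdot):\mathbb R\to\mathbb R$ be strictly convex. Denote by $S$ the set of minimizers over $\mathcal M_{\Delta_{\rm R}}$ of*

$$
J(f)=\sum_{m=1}^ME(y_m,f(x_m))+\lambda\|\Delta_{\rm R}f\|_{\mathcal M}.
$$

*If each $E(y_m,\cdot)$ is coercive, then $S$ is nonempty. Whenever $S$ is nonempty, it is weak\* compact and equals the weak\*-closed convex hull of its extreme points. Every extreme point has the form*

$$
f(x)=b_0+b^{\mathsf T}x+\sum_{k=1}^{K_0}a_k\,\mathrm{ReLU}(\xi_k^{\mathsf T}x-\tau_k),\qquad K_0\le M-d-1, \tag{7}
$$

*where $\sum_k|a_k|$ is the value of $\|\Delta_{\rm R}\cdot\|_{\mathcal M}$ shared by all solutions.*

**Proof.** Write $f=f_w+p$ and $h_m=h(x_m,\cdot)\in C_0(\mathcal Z)$. Then, $f(x_m)=\langle w,h_m\rangle+p(x_m)$, with $h_m=0$ for $m\le d+1$.

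*Existence.* The sample values are weak* continuous and the losses are continuous, so $J$ is weak* lower semicontinuous. Under coercivity, a bound on $J$ bounds $\|w\|_{\mathcal M}$ and the sample values. The first $d+1$ of these values bound $p$. By the Banach–Alaoglu theorem, the sublevel sets are weak* compact, and $J$ attains its minimum.

*Compactness.* By strict convexity, all solutions have the same sample values. They therefore share $p$, the moments $\gamma_m=\langle w,h_m\rangle$, and the norm $\beta=\|w\|_{\mathcal M}$. No even measure with these moments has a smaller norm. Thus, $S$ corresponds to

$$
W=\{w\in\mathcal M_{\rm even}:\ \|w\|_{\mathcal M}\le\beta,\ \langle w,h_m\rangle=\gamma_m\text{ for }m>d+1\}.
$$

This set is convex and weak* compact. By the Krein–Milman theorem, it is the closed convex hull of its extreme points.

*Extreme points.* Let $N=M-d-1$. Suppose that the support of $w\in W$ contains $N+1$ distinct pairs $\{z,-z\}$, and surround them by disjoint symmetric open sets $O_0,\dots,O_N$. There are only $N$ moment conditions. We can thus find $c_0,\dots,c_N\in[-1,1]$, not all zero, such that the nonzero even measure $v=\sum_jc_j\,w|_{O_j}$ annihilates every $h_m$. Then,

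$$
\|w\pm v\|_{\mathcal M}=\beta\pm\sum_jc_j\,|w|(O_j).
$$

Neither norm can be smaller than $\beta$, so the sum vanishes. Hence, $w\pm v\in W$, and $w$ is not extreme.

An extreme point is therefore of the form $w=\sum_{k=1}^{K_0}\frac{a_k}2(\delta_{z_k}+\delta_{-z_k})$, with $K_0\le N$ distinct pairs $\pm z_k=\pm(\tau_k,\xi_k)$. Its norm is $\sum_k|a_k|$, and $f_w=\sum_ka_kh(\cdot,z_k)$. Since $\frac12|s|=\mathrm{ReLU}(s)-\frac s2$, collecting the affine terms yields (7). ∎

### 4.3 Discussion

Theorem 4 makes explicit two hypotheses that the original statement leaves tacit. Neither can be dropped. If the data lie in a hyperplane, then $S$ is invariant under the addition of any affine function that vanishes there, so it cannot be both nonempty and compact. For the strictly convex but noncoercive loss $E(y,s)=y^2+\mathrm e^s$, there is no minimizer.

The splitting of $w$ is a classical argument of spline theory (Fisher and Jerome, 1975). The bound $M-d-1$ appears in Parhi and Nowak (2021). The idea of fixing the affine component by point values is from Parhi and Nowak (2022), who use the origin and the canonical basis vectors. Choosing these points among the data separates $p$ from $w$ in the constraints. This removes the need for the direct-sum representer theorem of Unser and Aziznejad (2022) and for a separate study of the extreme points of the unit ball.

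## Appendix A. Continuity of the Inverse in the Schwartz Topology

For completeness, we show that (4) defines a member $\mathrm K_{\rm rad}\mathrm Rf$ of $\mathcal S'_{\rm Rad}$ for every tempered distribution $f$, and not only for $f\in\mathcal Y'$. This follows from the next known result (Hertle, 1983; Helgason, 2011). The proof uses the polar form of the gradient, as do proofs of the range theorem, but it requires no description of the range.

**Proposition 5.** *The map $\mathrm R^{-1}:\mathcal S_{\rm Rad}\to\mathcal S(\mathbb R^d)$ is continuous for the Schwartz topologies.*

**Proof.** For $F\in\mathcal S(\mathbb R^d)$, put $\mathrm QF(\omega,\xi)=F(\omega\xi)$. The spaces are metrizable, so by (3) it suffices to show that $\mathrm QF_n\to0$ implies $F_n\to0$. The chain rule gives

$$
\mathrm Q\,\partial_iF=\xi_i\,\partial_\omega\mathrm QF+\omega^{-1}\,\mathrm T_i\mathrm QF. \tag{8}
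$$

The function $G=\mathrm T_i\mathrm QF$ vanishes at $\omega=0$ because $\mathrm QF(0,\cdot)$ is constant. Each seminorm of $G/\omega$ is therefore bounded by finitely many seminorms of $G$. For $|\omega|\ge1$, this follows from Leibniz' rule. For $|\omega|\le1$, it follows from

$$
\frac{G(\omega,\xi)}{\omega}=\int_0^1(\partial_\omega G)(s\omega,\xi)\,\mathrm ds.
$$

By (8) and induction, $\mathrm QF_n\to0$ implies $\mathrm Q\,\partial^kF_n\to0$ in $\mathcal S(\mathcal Z)$ for every multi-index $k$. Consequently, for every $m$,

$$
\sup_\eta\,(1+\|\eta\|)^m|\partial^kF_n(\eta)|=\sup_{\omega,\xi}\,(1+|\omega|)^m|\mathrm Q\,\partial^kF_n(\omega,\xi)|\longrightarrow0.\qquad∎
$$
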